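# A COMPLETE, GLOBALLY HYPERBOLIC VACUUM LENS CAN PRODUCE ANY NUMBER OF IMAGES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The odd number theorem of gravitational lensing is known to fail in plane gravitational waves, but these space-times are not globally hyperbolic. We show that global hyperbolicity does not restore it. For every $n$ there is a Ricci flat, geodesically complete, globally hyperbolic metric on $\mathbb R^4$ in which a freely falling source has exactly $n$ images, all regular, from an open set of events. The metrics are cylindrical gravitational waves on the Schwarzschild bubble. An even count need not be temporary. For every nonzero wave in the family there are freely falling observers who see the same positive even number of images from some time on, forever. Their existence follows from the Lebedev–Milin inequality.

## 1. Introduction

Most observed gravitational lenses show two or four images. A transparent lens is supposed to show an odd number, and the difference is put down to a faint central image. Whether general relativity itself demands that image is a question about the global geometry of light cones.

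In 1980 and 1981 Dyer and Roeder [D–R] and Burke [B] obtained the odd count for thin transparent lenses. In 1985 McKenzie [Mc] obtained it in globally hyperbolic space-times from Uhlenbeck's Morse theory [U], under a growth condition on the metric.

In 1994 Gottlieb [G] objected that the usual degree argument does not carry over to space-time, because a light cone need not cut a space-like slice in a sphere. He gave two examples of this and argued that an odd count should not be expected in general. The examples show that the argument breaks down, but neither comes with a count of images.

Later work sharpened both sides. Giannoni, Masiello and Piccione [G–M–P] extended the Morse theory, and Giannoni and Lombardi [G–L] applied it to the parity question. Perlick [P1] proved the odd count in what he called simple lensing neighborhoods. On the other side, Perlick [P2], [P3, §2.3] showed that a plane gravitational wave can produce exactly two images, and Harte [H] found that even counts are generic there. These are the strongest published counterexamples we know, since plane waves are geodesically complete vacuum metrics on $\mathbb R^4$. But they are not globally hyperbolic [Pe], so they are not determined by initial data on any Cauchy surface.

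In this paper we remove that defect and realize every count. An *image* of a world line $S$ at an event $O$ is a future directed null geodesic segment from $S$ to $O$. It is *regular* if its ends are not conjugate along it.

**Theorem 1.** *For every $n$ there is a smooth Lorentzian metric on $\mathbb R^4$, with a complete time-like geodesic $S$, such that:*

1. *the metric is Ricci flat, geodesically complete, and globally hyperbolic with Cauchy surface $\mathbb R^3$;*
2. *for each $j=0,1,\dots,n$ there is a nonempty open set of events at which $S$ has exactly $j$ images, all regular.*

The metrics belong to a family $g_f$, indexed by real functions $f\in C_c^\infty(\mathbb R)$. Each $g_f$ satisfies (1) and is invariant under rotations about the $z$-axis and translations along it. The source $S$ sits on the axis at $z=0$. Write $\hat f(\omega)=\int f(t)e^{-i\omega t}dt$, and put

$$
Z_0=\int_{\mathbb R}\frac{e^{-2f(t)}}{1+t^2}\,dt,\qquad
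Z_1=\pi\exp\left(-\frac2\pi\int_{\mathbb R}\frac{f(t)\,dt}{1+t^2}+\frac1{2\pi^2}\int_{\mathbb R}|\omega|\,|\hat f(\omega)|^2d\omega\right).
$$

**Theorem 2.** *Let $f\neq0$. Then $Z_0<Z_1$, and there is a set $\mathcal N\subset\mathbb R$ of measure zero with the following property. Along any time-like geodesic of $g_f$ with nonzero angular momentum, $z$ has a finite future limit $z_\infty$. If $|z_\infty|\in(0,Z_1)\setminus\mathcal N$, then from some time on the observer on this geodesic sees a constant finite number of images of $S$, all regular. The number is odd if $|z_\infty|<Z_0$. It is even and at least two if $Z_0<|z_\infty|<Z_1$.*

Every value of $z_\infty$ occurs, by translation in $z$.

The metric $g_0$ is the universal cover of the four-dimensional version of Witten's bubble [W]. Its completeness and its horizons are known; see Aharony, Fabinger, Horowitz and Silverstein [A–F–H–S]. The waves are those of Einstein and Rosen [E–R].

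We construct the metrics in §2, reduce the lensing problem to two dimensions in §3, and prove the theorems in §4. In §5 we compare them with the Morse theory. The letter $C$ denotes constants which may change from line to line.

## 2. Cylindrical waves on a bubble

Let $(t,\rho,\varphi,z)$ be cylindrical coordinates on $M=\mathbb R^4$. The Einstein–Rosen metric

$$
g=e^{2k-2\psi}(d\rho^2-dt^2)+\rho^2e^{-2\psi}d\varphi^2+e^{2\psi}dz^2
$$

is Ricci flat when $\psi(t,\rho)$ and $k(t,\rho)$ satisfy

$$
\psi_{tt}=\psi_{\rho\rho}+\psi_\rho/\rho,\qquad k_\rho=\rho(\psi_t^2+\psi_\rho^2),\qquad k_t=2\rho\psi_t\psi_\rho. \tag{2.1}
$$

If $\psi$ is a smooth solution of the first equation, even in $\rho$, then the other two have a unique solution with $k=0$ on the axis. The resulting $g$ is smooth on $M$. We regard functions of $(t,\rho)$ as defined for all real $\rho$.

Introduce $\tau,\sigma$ and null coordinates by

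$$
t=\sinh\tau\cosh\sigma,\quad \rho=\cosh\tau\sinh\sigma,\quad a=\tau-\sigma,\quad b=\tau+\sigma,
$$
$$
u=t-\rho=\sinh a,\qquad v=t+\rho=\sinh b .
$$

Then $d\rho^2-dt^2=D\,(d\sigma^2-d\tau^2)$, where $D=\cosh a\cosh b=\cosh^2\tau+\sinh^2\sigma$. The functions $\tau,\ \sigma\cos\varphi,\ \sigma\sin\varphi,\ z$ are global smooth coordinates on $M$. The wave equation becomes $(\rho\psi_\tau)_\tau=(\rho\psi_\sigma)_\sigma$, and it is solved by

$$
\psi_0=\log(r\cosh\tau),\qquad r=\cosh^2(\sigma/2).
$$

Let $f$ be supported in $[-T,T]$, where $T=\sinh T_0>0$. The average of plane waves

$$
\chi(t,\rho)=\frac1\pi\int_0^\pi f(t+\rho\cos\theta)\,d\theta
$$

is a second solution, equal to $f$ on the axis. We define $g_f$ by $\psi=\psi_0+\chi$. Put

$$
w=k-2\psi+\log\cosh\tau+\tfrac12\log D,\qquad \Omega=\frac{e^w}{\cosh\tau},\qquad h=\Omega^2(d\sigma^2-d\tau^2).
$$

With $N=re^{\chi+w}$ we have

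$$
\begin{aligned}
g_f&=e^{2\psi}(h+dz^2)+\rho^2e^{-2\psi}d\varphi^2\\
&=N^2(d\sigma^2-d\tau^2)+4e^{-2\chi}\tanh^2(\sigma/2)\,d\varphi^2+r^2e^{2\chi}\cosh^2\tau\,dz^2 .
\end{aligned}\tag{2.2}
$$

**Lemma 1.** *We have $w=w_1+w_2$. Here $w_2$ solves the equations for $k$ in (2.1), with $\chi$ in place of $\psi$, and vanishes on the axis. The function $w_1$ equals $-2f(t)$ on the axis and satisfies*

$$
\partial_aw_1=-2\chi_u\cosh\tau,\qquad \partial_bw_1=-2\chi_v\cosh\tau,\qquad \partial_\sigma w_1=-2\chi_\rho\cosh\tau .
$$

*So $w_1$ is linear in $f$ and $w_2$ is quadratic.*

*Proof.* By (2.1), $k_b=2\rho\psi_b^2/\cosh b$. Hence

$$
w_b=\frac{2\rho\psi_b^2}{\cosh b}-2\psi_b+\tfrac12(\tanh\tau+\tanh b).
$$

Differentiating $\psi_0$ gives $2\rho\,\partial_b\psi_0=\cosh b-\cosh\tau$. Since $\cosh^2b-\cosh^2\tau=\sinh(b+\tau)\sinh\sigma$, this implies

$$
(\cosh b+\cosh\tau)\,\partial_b\psi_0=\tfrac12\cosh b\,(\tanh\tau+\tanh b).
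$$

So the terms of $w_b$ without $\chi$ cancel. The linear terms add up to $-2\chi_b\cosh\tau/\cosh b=-2\chi_v\cosh\tau$. The quadratic term is $2\rho\chi_b^2/\cosh b=\partial_bw_2$. The reflection $\sigma\mapsto-\sigma$ gives the derivative in $a$, and $\partial_\sigma=\partial_b-\partial_a$. The value on the axis follows from the definition of $w$. ∎

In particular $w=0$ when $f=0$, and

$$
g_0=\frac{dr^2}{1-1/r}+4\Big(1-\frac1r\Big)d\varphi^2+r^2(-d\tau^2+\cosh^2\tau\,dz^2).
$$

This is the bubble. Let $V_\pm=\{\pm\tau\ge|\sigma|+T_0\}$. A causal curve cannot leave $V_+$ toward the future or $V_-$ toward the past.

**Lemma 2.** *The functions $\chi,w_1,w_2$ vanish on $V_\pm$ and are bounded everywhere. Moreover $|\chi_a|+|\chi_b|\le C/\cosh\sigma$, and for $j=1,2$*

$$
|\partial_aw_j|\le\frac{C\cosh\tau}{\cosh\sigma\cosh a},\qquad |\partial_bw_j|\le\frac{C\cosh\tau}{\cosh\sigma\cosh b}, \tag{2.3}
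$$
$$
|\partial_aw_j|\le\frac C{\cosh a},\qquad |\partial_bw_j|\le\frac C{\cosh b}. \tag{2.4}
$$

*Proof.* By symmetry take $\rho>0$. Then

$$
\chi=\frac1\pi\int_u^v\frac{f(s)\,ds}{\sqrt{(s-u)(v-s)}} .
$$

On $V_\pm$ the interval $[u,v]$ misses $(-T,T)$, so $\chi=0$. Integrating from the axis at fixed $\tau$ gives $w_1=w_2=0$ there.

Write $\langle s\rangle=\sqrt{1+s^2}$. We claim that $|\chi_v|\le C\langle u\rangle^{-1/2}\langle v\rangle^{-3/2}$. For $v\le-T$ there is nothing to prove. For $v\ge T+1$, differentiate under the integral and use $\int_{-T}^T|s-u|^{-1/2}ds\le C\langle u\rangle^{-1/2}$. For $|v|\le T+1$, use

$$
|\chi_v|\le\frac1\pi\int_0^\pi|f'(t+\rho\cos\theta)|\,d\theta=\frac1\pi\int_u^v\frac{|f'(s)|\,ds}{\sqrt{(s-u)(v-s)}} .
$$

The right side is bounded, and it is at most $C|u|^{-1/2}$ when $u\le-T-1$. This proves the claim.

Thus $|\chi_b|=\langle v\rangle|\chi_v|\le CD^{-1/2}\le C/\cosh\sigma$. Time reversal gives the same bound for $\chi_a$. Now (2.3) follows from the formulas in Lemma 1 and its proof. Outside $V_\pm$ we have $\cosh\tau\le C\cosh\sigma$, which gives (2.4). Every point is joined to $V_-$ by a segment with $a$ constant and one with $b$ constant. Integrating (2.4) along these bounds $w_j$. Finally $|\chi|\le\max|f|$. ∎

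The next lemma says that the wave does not deflect the lines of constant $\sigma$ to first order.

**Lemma 3.** *For every $\sigma$,*

$$
\int_{\mathbb R}\frac{w_1\,d\tau}{\cosh\tau}=I,\qquad\text{where}\quad I=-2\int_{\mathbb R}\frac{f(t)\,dt}{1+t^2}.
$$

*The function*

$$
q(\tau,\sigma)=-\int_{-\infty}^\tau\frac{\partial_\sigma w_1}{\cosh\tau'}\,d\tau'=2\int_{-\infty}^\tau\chi_\rho\,d\tau',
$$

*where the integrals are taken at fixed $\sigma$, vanishes on $V_\pm$. It satisfies $|q|\le C/\cosh\sigma$ and $|q|\cosh\tau\le C$.*

*Proof.* At fixed $\sigma$ and $\theta$ we can write $t+\rho\cos\theta=\Lambda_\theta\sinh(\tau+\tau_\theta)$, with $\Lambda_\theta^2=1+\sinh^2\sigma\sin^2\theta$. Therefore

$$
\int_{\mathbb R}\chi_\rho\,d\tau=\frac1\pi\int_0^\pi\cos\theta\int_{\mathbb R}f'(\Lambda_\theta\sinh\tau)\,d\tau\,d\theta .
$$

This is zero, because the inner integral is unchanged by $\theta\mapsto\pi-\theta$. So $q=0$ on $V_\pm$, and $\int w_1\,d\tau/\cosh\tau$ does not depend on $\sigma$. On the axis it equals $I$. Integrating (2.3) gives the first bound on $q$. The second follows because $q$ vanishes on $V_\pm$. ∎

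**Proposition 4.** *Every $g_f$ is globally hyperbolic and geodesically complete, and $S=\{\rho=z=0\}$ is a time-like geodesic.*

*Proof.* Along a causal curve $|d\sigma|\le|d\tau|$. So while $\tau$ is bounded, so is $\sigma$, and then (2.2) bounds the coordinate speed. The curve therefore has an end point unless $\tau$ is unbounded. Hence the slices of constant $\tau$ are Cauchy surfaces. The curve $S$ is the fixed set of the rotations together with $z\mapsto-z$, so it is a geodesic.

Now take a geodesic of any causal character, with affine parameter $\lambda$ and squared norm $c_0$. In this proof a dot means $d/d\lambda$. The momenta $L=g_{\varphi\varphi}\dot\varphi$ and $P=g_{zz}\dot z$ are constant. Put $E=N^2\dot\tau$, $X=g_{\varphi\varphi}\dot\varphi^2$ and $Y=g_{zz}\dot z^2$. The norm condition and the geodesic equation for $\tau$ are

$$
N^2\dot\sigma^2+X+Y=c_0+E\dot\tau, \tag{2.5}
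$$
$$
-\dot E=(\chi_\tau+w_\tau)(c_0-X-Y)-\chi_\tau X+(\chi_\tau+\tanh\tau)Y .
$$

By Lemma 2, $\chi_\tau$ and $w_\tau$ are bounded, and $N$ and $g_{zz}$ are bounded away from zero. So $Y=P^2/g_{zz}$ is bounded. For $\sigma\ge1$, $X=L^2/g_{\varphi\varphi}$ is bounded too. For $\sigma\le1$ the coefficient of $X$ vanishes unless $|\tau|\le1+T_0$, and $X\le c_0+E\dot\tau$ always. Thus

$$
|\dot E|\le C\ \text{ if }\sigma\ge1\text{ or }|\tau|\ge1+T_0,\qquad |\dot E|\le C(1+|E||\dot\tau|)\ \text{ everywhere.} \tag{2.6}
$$

On a parameter interval where $|E|\ge1$, the function $\tau$ is monotone. By (2.6), $\log|E|$ changes there by at most $C$ times the length of the interval plus $2C(1+T_0)$. Hence $E$ is bounded on bounded parameter intervals. By (2.5) the velocity then stays in a compact subset of $TM$, and the geodesic can be continued. ∎

## 3. Global lensing in two dimensions

**Lemma 5.** *Let $O$ have coordinates $(\tau_0,\sigma_0,\varphi_0,Z)$ with $\sigma_0>0$ and $Z>0$. The images of $S$ at $O$ correspond one to one with the future directed time-like geodesics of $(\mathbb R^2,h)$ of length $Z$ from the line $\sigma=0$ to $(\tau_0,\sigma_0)$. An image is regular exactly when the ends of the corresponding geodesic are not conjugate.*

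*Proof.* Each hyperplane containing the axis is the fixed set of a reflection, so it is totally geodesic. A ray from $S$ starts tangent to one of these hyperplanes. If it reaches $O$, it lies in the one through $O$. Let $\sigma$ take both signs on that hyperplane. Its metric is then conformal to $h+dz^2$.

Null geodesics and their conjugate points are conformally invariant. The null geodesics of $h+dz^2$ along which $z$ increases are the unit speed time-like geodesics of $h$, with $z$ as arc length. The two kinds of geodesics have the same conjugate points.

It remains to consider Jacobi fields normal to the hyperplane. They satisfy a separate scalar equation. The Killing field $\partial_\varphi$ is a solution which vanishes on $S$ and not at $O$. Every solution vanishing on $S$ is a multiple of it, so these fields give no conjugate point at $O$. ∎

From now on we parametrize time-like geodesics of $h$ by $\tau$, and a dot means $d/d\tau$. Length is $\int\Omega\sqrt{1-\dot\sigma^2}\,d\tau$. Put $\dot\sigma=\tanh\vartheta$ and $p=\Omega\sinh\vartheta$. The geodesic equations are

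$$
\dot\sigma=\frac p{\sqrt{p^2+\Omega^2}},\qquad \dot p=-\Omega\,w_\sigma\sqrt{1-\dot\sigma^2}. \tag{3.1}
$$

Their solutions exist for all $\tau$. In terms of $\vartheta$,

$$
\dot\vartheta=w_a\dot a-w_b\dot b+\tanh\tau\tanh\vartheta . \tag{3.2}
$$

For a family of geodesics over a fixed interval $[\tau_1,\tau_2]$, the first variation of the length $\ell$ is

$$
d\ell=p(\tau_1)\,d\sigma(\tau_1)-p(\tau_2)\,d\sigma(\tau_2). \tag{3.3}
$$

In $V_\pm$ the momentum $p$ is constant, and (3.1) integrates to

$$
\sinh(\sigma-\xi)=\kappa\sinh\tau,\qquad \kappa=p/\sqrt{1+p^2}. \tag{3.4}
$$

We call the constant $\xi$ the *intercept*. Note that $|\sigma-\xi|\le|\tau|$. Arc length along (3.4) is measured by

$$
\alpha(\tau)=\arctan\frac{\sinh\tau}{\sqrt{1+p^2\cosh^2\tau}}
=\pm\left(\frac\pi2-\arctan\frac{\sqrt{1+p^2}\,\cosh(\sigma-\xi)}{|\sinh\tau|}\right), \tag{3.5}
$$

where the sign is that of $\tau$. We write $\operatorname{gd}\tau=\arctan\sinh\tau$ for its value when $p=0$.

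## 4. Two Examples

### a) Any number of images

Fix $f$, and let $w_1,w_2,q,I$ be formed from it. We study $g_{\varepsilon f}$ for small $\varepsilon>0$, so that $w=\varepsilon w_1+\varepsilon^2w_2$. Define

$$
\Phi(\sigma)=\int_{\mathbb R}\left(\frac{w_2+\frac12w_1^2}{\cosh\tau}+\frac12q^2\cosh\tau\right)d\tau .
$$

This function is smooth and even, and it is bounded by Lemmas 2 and 3. Given $\mu>0$, $\sigma_0>0$ and $c\in\mathbb R$, put

$$
F(\sigma)=\frac{c+\Phi(\sigma)-\mu\cosh(\sigma-\sigma_0)}{\cosh\sigma}.
$$

Since $F$ has negative limits at $\pm\infty$, the set where $F\ge0$ is compact.

**Proposition 6.** *Suppose every critical point of $F$ with $F\ge0$ is nondegenerate and has $F>0$. Let $j$ be the number of these points. For all sufficiently small $\varepsilon$, the source $S$ has exactly $j$ images in $g_{\varepsilon f}$, all regular, at every event near*

$$
O:\qquad \sinh\tau_0=\frac1{\varepsilon^2\mu},\qquad \sigma=\sigma_0,\qquad z=Z=\pi+\varepsilon I-\varepsilon^2c .
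$$

*Proof.* We use Lemma 5. For small $\varepsilon$ the event $O$ lies in $V_+$. All estimates below are locally uniform in $(\mu,\sigma_0,c)$.

*Step 1. The images lie in a bounded parameter set.* Put

$$
U(\tau,\sigma)=\operatorname{gd}\tau+\varepsilon\int_{-\infty}^\tau\frac{w_1\,d\tau'}{\cosh\tau'} .
$$

Then $U_\tau=(1+\varepsilon w_1)/\cosh\tau$ and $U_\sigma=-\varepsilon q$. The functions $w_1$, $w_2$ and $q\cosh\tau$ are bounded on the whole plane. So for small $\varepsilon$, along any time-like curve,

$$
\frac{dU}{d\tau}\ge\sqrt{U_\tau^2-U_\sigma^2}\,\sqrt{1-\dot\sigma^2}\ge(1-C\varepsilon^2)\,\Omega\sqrt{1-\dot\sigma^2}.
$$

Also $-\pi/2<U<\pi/2+\varepsilon I$. Thus the length of a time-like curve exceeds the increase of $U$ along it by at most $C\varepsilon^2$.

Take a geodesic of length $Z$ from $(\tau_s,0)$ to $(\tau_0,\sigma_0)$. Let $(\tau_1,\sigma_1)$ be its first point in $V_+$. In $V_+$ we have $U=\operatorname{gd}\tau+\varepsilon I$. So on the last piece the length falls short of the increase of $U$ by

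$$
\int_{\tau_1}^{\tau_0}\frac{1-\sqrt{1-\dot\sigma^2}}{\cosh\tau}\,d\tau\ge\frac12\int_{\tau_1}^{\tau_0}\frac{\dot\sigma^2\,d\tau}{\cosh\tau}\ge\frac{(\sigma_1-\sigma_0)^2}{2\sinh\tau_0},
$$

where the last step is the Cauchy–Schwarz inequality. Adding the two pieces and inserting the value of $Z$, we get

$$
\Big(U(\tau_s,0)+\frac\pi2\Big)+\frac12\varepsilon^2\mu(\sigma_1-\sigma_0)^2\le C\varepsilon^2 .
$$

The first term is at least $\frac12(\operatorname{gd}\tau_s+\pi/2)$. Hence $\sinh\tau_s=-1/(\varepsilon^2\nu)$ with $0<\nu\le C$. The second term bounds $\sigma_1$. It therefore bounds $\tau_1=|\sigma_1|+T_0$, and so also the intercept $\xi$ of the last piece.

Thus $|\xi|<R$ and $0<\nu<R$, with $R$ independent of $\varepsilon$. We enlarge $R$ so that $|\sigma|<R$ and $F(\sigma)<R$ wherever $F(\sigma)\ge0$.

*Step 2. Crossing the wave.* From here on, $O(\varepsilon^i)$ means $\varepsilon^i$ times a function smooth in $(\xi,\nu,\mu,\sigma_0,c,\varepsilon)$ up to $\varepsilon=0$ and $\nu=0$. Fix $A>R+T_0+1$. For $|\xi|\le R$, the geodesic through $(\tau_0,\sigma_0)$ with intercept $\xi$ has $\kappa=-\varepsilon^2\mu\sinh(\xi-\sigma_0)$. It lies in $V_+$ for $\tau\ge A$, and

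$$
\sigma(A)=\xi+O(\varepsilon^2),\qquad p(A)=-\varepsilon^2\mu\sinh(\xi-\sigma_0)+O(\varepsilon^3).
$$

On $[-A,A]$ the solution of (3.1) depends smoothly on the parameters. Evaluating $q$ and $w_j$ at $(\tau,\xi)$, we find

$$
p=\varepsilon q+O(\varepsilon^2),\qquad \sigma=\xi+\varepsilon\eta+O(\varepsilon^2),\qquad \dot\eta=q\cosh\tau .
$$

The integrand of the length is

$$
\frac1{\cosh\tau}\Big[1+\varepsilon w_1+\varepsilon^2\big(w_2+\tfrac12w_1^2+\eta\,\partial_\sigma w_1-\tfrac12\dot\eta^2\big)\Big]+O(\varepsilon^3).
$$

Now $\partial_\sigma w_1/\cosh\tau=-\partial_\tau q$, and $q$ vanishes at $\tau=\pm A$. Integration by parts turns the term containing $\eta\,\partial_\sigma w_1$ into $\int q^2\cosh\tau\,d\tau$. So the length over $[-A,A]$ is

$$
2\operatorname{gd}A+\varepsilon I+\varepsilon^2\Phi(\xi)+O(\varepsilon^3). \tag{4.1}
$$

Differentiate (4.1) in $\xi$ and use (3.3). Since $I$ is a constant,

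$$
p(-A)=\varepsilon^2\big(\Phi'(\xi)-\mu\sinh(\xi-\sigma_0)\big)+O(\varepsilon^3).
$$

For $\tau\le-A$ the geodesic lies in $V_-$. There it has the form (3.4), with intercept $\xi_-=\xi+O(\varepsilon)$ and with $\kappa_-=p(-A)+O(\varepsilon^6)$.

*Step 3. The lens equation.* By (3.4), $\sigma(\tau_s)=0$ exactly when $\kappa_-/\varepsilon^2-\nu\sinh\xi_-=0$. This reads

$$
\Phi'(\xi)-\mu\sinh(\xi-\sigma_0)-\nu\sinh\xi+O(\varepsilon)=0. \tag{4.2}
$$

When it holds, (3.5) and (4.1) give the total length as

$$
\pi+\varepsilon I+\varepsilon^2\big(\Phi(\xi)-\mu\cosh(\xi-\sigma_0)-\nu\cosh\xi\big)+O(\varepsilon^3).
$$

This equals $Z$ exactly when

$$
(F(\xi)-\nu)\cosh\xi+O(\varepsilon)=0. \tag{4.3}
$$

At $\varepsilon=0$ the left side of (4.2) is the $\xi$-derivative of the left side of (4.3). So the solutions in $[-R,R]\times[0,R]$ are then the $j$ points with $F'(\xi)=0$ and $\nu=F(\xi)$. They are interior points, and the Jacobian at each is $\pm F''(\xi)\cosh^2\xi\ne0$. By compactness and the implicit function theorem, there are exactly $j$ solutions for small $\varepsilon$ and for all nearby $(\mu,\sigma_0,c)$. By Step 1 these give all the images.

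At a solution, $\partial_\xi\sigma(\tau_s)$ is a nonzero multiple of the $\xi$-derivative of the left side of (4.2). That derivative tends to $F''(\xi)\cosh\xi\neq0$ as $\varepsilon\to0$. So the ends are not conjugate. Finally, for fixed $\varepsilon$, the numbers $(\mu,\sigma_0,\varphi_0,c)$ are coordinates near $O$. ∎

It remains to find a wave for which $\Phi'$ oscillates many times.

**Lemma 7.** *Given $n\ge1$, there are $0<s_0<\dots<s_n$ and a function $f$ with the following property. Let $\Phi_\delta$ be formed from $f(t/\delta)$. As $\delta\to0$, $\Phi_\delta(\delta s)\to0$ locally uniformly in $s$, and the numbers $\Phi_\delta'(\delta s_i)-2/\pi$ converge to nonzero limits of alternating sign.*

*Proof.* First let $f$ be arbitrary. Regard its $\chi$ and $w_2$ as functions of $(t,\rho)$. The corresponding functions for $f(t/\delta)$ are $\chi(t/\delta,\rho/\delta)$ and $w_2(t/\delta,\rho/\delta)$.

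Put $\tau=\delta t'$ and $\sigma=\delta s$. Then $(t/\delta,\rho/\delta)\to(t',s)$, locally uniformly with all derivatives. By Lemmas 1 and 3, the functions $w_1,w_2,q$ formed from $f(t/\delta)$ converge in the same sense to

$$
-2\chi(t',s),\qquad w_2(t',s),\qquad 2\int_{-\infty}^{t'}\chi_\rho(t'',s)\,dt'' .
$$

They all vanish for $|t'|\ge|s|+T$. Hence $\delta^{-1}\Phi_\delta(\delta s)$ converges in $C^1_{\rm loc}$ to

$$
\Psi(s)=\int_{\mathbb R}\left[w_2+2\chi^2+2\Big(\int_{-\infty}^t\chi_\rho\,dt''\Big)^2\right]_{\rho=s}dt .
$$

The Fourier transform of $\chi$ in $t$ is $\hat f(\omega)J_0(\omega\rho)$. We use Plancherel's theorem, the equation $\partial_\rho w_2=\rho(\chi_t^2+\chi_\rho^2)$, and the Bessel identities $J_0'=-J_1$ and $(J_0^2+J_1^2)'=-2J_1^2/x$. They give

$$
\Psi'(s)=\frac1{2\pi}\int_{\mathbb R}|\hat f(\omega)|^2\,\omega\,\Delta(\omega s)\,d\omega,\qquad
\Delta(x)=x\big(J_0(x)^2+J_1(x)^2\big)-\frac{4J_1(x)^2}x .
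$$

The function $\Delta$ is odd and bounded. Hankel's expansions [Wa, §7.21] give

$$
\Delta(x)=\frac2\pi-\frac{\cos2x}{\pi x}+O(x^{-2})\qquad(x\to+\infty).
$$

So we can choose $n+1$ consecutive large multiples $s_i$ of $\pi/2$ at which $\Delta-2/\pi$ alternates in sign.

Now take $f(t)=l^{-1/2}\zeta(t/l)\cos t$, where $\zeta\in C_c^\infty(\mathbb R)$ and $\int\zeta^2=2$. As $l\to\infty$, the measure $|\hat f|^2d\omega/2\pi$ concentrates at $\omega=\pm1$, with mass $1/2$ at each point and uniformly rapidly decreasing tails. So $\Psi'(s_i)\to\Delta(s_i)$. Any large $l$ will do. ∎

*Proof of Theorem 1.* We may assume $n\ge1$. Take $\Phi=\Phi_\delta$ from Lemma 7, and consider

$$
H_\beta(\sigma)=\frac{1+\Phi(\sigma)}{\cosh\sigma}+\beta\tanh\sigma .
$$

We have

$$
\cosh^2\sigma\,H_\beta'=\Phi'\cosh\sigma-(1+\Phi)\sinh\sigma+\beta, \tag{4.4}
$$

and $\Phi'$ is odd. Fix $\delta$ small. For all $\beta$ close enough to $2/\pi$, the derivative $H_\beta'$ alternates in sign at the points $-\delta s_i$, and $H_\beta>4/5$ between these points. So $H_\beta$ has at least $n$ critical points with value above $4/5$.

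Since $H_\beta\to\pm\beta$ at $\pm\infty$ and $2/\pi<4/5$, the sets $\{H_\beta\ge4/5\}$ lie in one compact interval for these $\beta$. By Sard's theorem applied to (4.4), we can choose $\beta$ so that all critical points are nondegenerate. The finitely many in that interval then move smoothly with $\beta$. The critical value at a point $\sigma$ has $\beta$-derivative $\tanh\sigma$, and these derivatives are distinct. After a further small change of $\beta$, the critical values above $4/5$ are therefore distinct.

For each $j\le n$ we can now choose $m>4/5$, not a critical value, with exactly $j$ critical points of $H_\beta$ above it. Since $m>\beta>0$, there are positive $\mu,\sigma_0$ with $\mu\cosh\sigma_0=m$ and $\mu\sinh\sigma_0=\beta$. With $c=1$ we then have $F=H_\beta-m$, and Proposition 6 gives an open set of events with exactly $j$ regular images. One small $\varepsilon$ serves for all $j\le n$. Proposition 4 gives the remaining assertions. ∎

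### b) An even number of images forever

Now $f\ne0$ is fixed and need not be small. The number $Z_0$ is the $h$-length of the whole line $\sigma=0$. The next lemma identifies $Z_1$ as the limiting length of distant lines of constant $\sigma$.

**Lemma 8.** *As $|\sigma|\to\infty$, $w\to\log(Z_1/\pi)$ locally uniformly in $\tau$. Moreover $Z_0<Z_1$.*

*Proof.* By (2.3), $\partial_\sigma w_j$ is integrable in $\sigma$ and $\partial_\tau w_j\to0$, both locally uniformly in $\tau$. So each $w_j$ tends to a constant. By Lemma 3 and dominated convergence, the limit of $w_1$ is $I/\pi$.

At $t=0$ we have

$$
\chi_\rho=-\frac1\pi\int_0^\infty\operatorname{Re}\hat f(\omega)\,J_1(\omega\rho)\,\omega\,d\omega,\qquad
\chi_t=-\frac1\pi\int_0^\infty\operatorname{Im}\hat f(\omega)\,J_0(\omega\rho)\,\omega\,d\omega .
$$

By Plancherel's theorem for the Hankel transform, the limit of $w_2$ is

$$
\int_0^\infty\rho(\chi_t^2+\chi_\rho^2)\,d\rho=\frac1{2\pi^2}\int_{\mathbb R}|\omega||\hat f|^2d\omega .
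$$

This proves the first assertion.

The Lebedev–Milin inequality, in the form given in [O–P–S], concerns a smooth real function $\phi$ on the unit circle, extended harmonically to the disc. It says that

$$
\log\int_0^{2\pi}e^\phi\,\frac{d\theta}{2\pi}\le\int_0^{2\pi}\phi\,\frac{d\theta}{2\pi}+\frac1{4\pi}\int_{\rm disc}|\nabla\phi|^2 .
$$

Equality holds only when $\phi$ is a constant plus $\log|\mathsf m'|$, for a Möbius automorphism $\mathsf m$ of the disc.

Take $\phi=-2f(\tan\frac\theta2)$, so that $d\theta/2\pi=dt/\pi(1+t^2)$. By conformal invariance the Dirichlet integral can be computed in the half plane, where it equals $\frac2\pi\int|\omega||\hat f|^2d\omega$. The inequality becomes $Z_0\le Z_1$. The extremal functions are real analytic, while our $\phi$ vanishes on an arc but not identically. So the inequality is strict. ∎

**Lemma 9.** *Let $B>0$ and $Z'<Z_1$. There is an $R$ such that every time-like geodesic segment of $h$, with length at most $Z'$ and both ends in $|\sigma|\le B$, lies in $|\sigma|\le R$.*

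*Proof.* Suppose not. By reflection we may assume there are such segments on which $\sigma$ has maxima $R_i\to\infty$. Extend them to all $\tau$. The maximum occurs at a time $\tau_i$ with $\vartheta=0$. If that point is in $V_\pm$, then $\sigma$ is constant until the geodesic leaves $V_\pm$. So we may assume $|\tau_i|\le R_i+T_0$.

Follow the geodesic from $\tau_i$ to $\tau=0$. In this direction the last term of (3.2) decreases $|\vartheta|$. The coordinates $a$ and $b$ are monotone, so by (2.4) the other two terms have total integral at most a fixed constant $C_1$. Hence $|\vartheta|\le C_1$ between $\tau_i$ and $0$, and on that interval

$$
\sigma\ge R_i-(R_i+T_0)\tanh C_1\longrightarrow\infty .
$$

Fix $A>0$. Since $|\dot\sigma|<1$, also $\sigma\to\infty$ uniformly on $[-A,A]$. The ends of the segment have $|\sigma|\le B$, so the segment contains $[-A,A]$ for large $i$.

If $|\tau_i|\le A$, then $p$ vanishes at a point of $[-A,A]$. Otherwise $|p|\le\Omega\sinh C_1\le C/\cosh A$ at one of the points $\pm A$. By (2.3) and (3.1), $|\dot p|\le C/\cosh\sigma$, which tends to zero uniformly on $[-A,A]$. Thus $\limsup|p(0)|\le C/\cosh A$.

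As $A$ is arbitrary, $p(0)\to0$. Then $p\to0$ and $\dot\sigma\to0$ uniformly on every $[-A,A]$. By Lemma 8 the length over $[-A,A]$ tends to $(2Z_1/\pi)\operatorname{gd}A$. For large $A$ this exceeds $Z'$, a contradiction. ∎

**Lemma 10.** *Along a future directed time-like geodesic of $g_f$ with $L\ne0$, we have $\tau\to\infty$ and $\sigma>0$. Toward the future $\sigma$ is bounded and $z$ has a finite limit.*

*Proof.* The first two assertions follow from Proposition 4 and from $L\neq0$. Use the notation of the proof of Proposition 4, with $c_0=-1$. By (2.5), $N^2\dot a\dot b\ge1$. Since $\dot b\le2\dot\tau$, this gives $\dot a\ge1/(2E)$.

If the geodesic never entered the interior of $V_+$, we would have $a\le T_0$, and so $\sigma\to\infty$. Then (2.6) would give $E\le C(1+\lambda)$, which forces $a\to\infty$. So the geodesic enters the interior of $V_+$ and stays there.

In $V_+$ the metric is $g_0$, a warped product with warping function $r$. Hence $Q=r^4(\dot\tau^2-\dot z^2\cosh^2\tau)$ is constant [ON, Chapter 7]. By (2.5), $Q/r^2\ge1$, which bounds $\sigma$. Also $|dz/d\tau|\le|P|/(\sqrt Q\cosh^2\tau)$, which is integrable. ∎

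*Proof of Theorem 2.* We first count images for an observer at $\tau=+\infty$, and then show that the count persists at finite times.

*Step 1. The exceptional set.* Let $\Gamma_\xi$ be the geodesic of $h$ which coincides with the line $\sigma=\xi$ in $V_+$. Denote its position by $\sigma_\xi(\tau)$ and its length from $\tau$ to $+\infty$ by $\ell_\xi(\tau)$. These are smooth in $(\xi,\tau)$. For $Z>0$ put

$$
\Sigma=\{(\xi,\tau):\sigma_\xi(\tau)=0,\ \ell_\xi(\tau)=Z\}.
$$

By (3.3), $\partial_\xi\ell_\xi=p\,\partial_\xi\sigma_\xi$. It follows that the Jacobian of $(\sigma_\xi,\ell_\xi)$ with respect to $(\xi,\tau)$ is

$$
-\sqrt{p^2+\Omega^2}\;\partial_\xi\sigma_\xi . \tag{4.5}
$$

The line $\sigma=0$ is the geodesic $\Gamma_0$, so every other $\Gamma_\xi$ meets it transversally, if at all. Hence $\{\sigma_\xi(\tau)=0,\ \xi\ne0\}$ is a smooth one-dimensional manifold. Let $\mathcal N$ consist of:

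- the number $Z_0$;
- the critical values of $\ell_\xi(\tau)$ on this manifold;
- the critical values of $\xi\mapsto\ell_\xi(-A)+\pi/2-\operatorname{gd}A$, for all positive integers $A$.

By Sard's theorem $\mathcal N$ has measure zero. Fix $Z\in(0,Z_1)\setminus\mathcal N$. Then (4.5) is nonzero at every point of $\Sigma$ with $\xi\ne0$.

It is nonzero at $\xi=0$ as well. On the axis, Lemma 1 gives $w_{\sigma\sigma}=(f'^2-f'')\cosh^2\tau$. In the variable $t=\sinh\tau$, the linearization of (3.1) is therefore

$$
(e^{-2f}\eta')'=e^{-2f}(f''-f'^2)\,\eta .
$$

The solution equal to $1$ for large $t$ is $\partial_\xi\sigma_\xi=e^{f(t)}$, which never vanishes. So $\Sigma$ is a closed discrete set.

*Step 2. Late events.* Fix $B>0$. Consider events with $\sinh\tau_0=1/\mu$, $0<\sigma_0\le B$ and $z$ near $Z$. Label an image by its intercept $\xi$ in $V_+$ and its emission time $\tau_s$. By (3.4) it has $\kappa=\mu\sinh(\sigma_0-\xi)$.

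By (3.4), (3.5) and smooth dependence in (3.1), the position at $\tau_s$ and the length from $\tau_s$ to the event are smooth in $(\xi,\tau_s,\mu,\sigma_0)$ up to $\mu=0$. At $\mu=0$ they reduce to $\sigma_\xi(\tau_s)$ and $\ell_\xi(\tau_s)$, whatever $\sigma_0$ is. By the implicit function theorem, each point of $\Sigma$ has exactly one image near it when $\mu$ and $|z-Z|$ are small, uniformly in $\sigma_0$. By (4.5) that image is regular.

*Step 3. No other images.* Take a sequence of such events with $\mu\to0$ and $z\to Z$, and one image at each. We claim that a subsequence of the labels $(\xi_i,\tau_i)$ converges to a point of $\Sigma$.

By Lemma 9 the segments lie in some strip $|\sigma|\le R$. Choose an integer $A>R+T_0+1$ with $\pi/2-\operatorname{gd}A<Z/2$. The part of each segment with $\tau\ge A$ lies in $V_+$ and has length less than $Z/2$. So $\tau_i<A$ for large $i$, and $|\xi_i|\le R+A$ by (3.4). Pass to a subsequence with $\xi_i\to\xi$. The geodesics then converge to $\Gamma_\xi$, with their derivatives, on compact intervals.

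If the $\tau_i$ have a bounded subsequence, the claim follows. Suppose instead that $\tau_i\to-\infty$. Then $|\sigma_\xi|\le R$ for all $\tau$. So $\Gamma_\xi$ lies in $V_-$ for $\tau\le-A$, and by (3.4) it can stay bounded only if $p=0$ there. Since $\Omega\le C/\cosh\tau$, dominated convergence shows that its total length is $Z$. Thus

$$
Z=\ell_\xi(-A)+\pi/2-\operatorname{gd}A,\qquad \partial_\xi\ell_\xi(-A)=p(-A)\,\partial_\xi\sigma_\xi(-A)=0 .
$$

This puts $Z$ in $\mathcal N$, a contradiction. The claim is proved.

It follows that $\Sigma$ is finite. Otherwise it would be unbounded, and Step 2 would supply a sequence of images contradicting the claim. It also follows that, for $\mu$ and $|z-Z|$ small, there are exactly $\#\Sigma$ images, all regular.

*Step 4. The parity.* The reflection $\xi\mapsto-\xi$ pairs off the points of $\Sigma$ with $\xi\ne0$. The function $\ell_0(\tau)$ decreases strictly from $Z_0$ to $0$. So $\Sigma$ has one point with $\xi=0$ if $Z<Z_0$, and none if $Z>Z_0$. Hence $\#\Sigma$ is odd in the first case and even in the second.

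It remains to see that $\Sigma$ is not empty. By Lemma 8, some segment $\{\sigma=\xi,\ |\tau|\le A\}$ has length greater than $Z$. It can be joined by time-like curves to an early point of the line $\sigma=0$, and to $(\tau_0,\sigma_0)$ if $\tau_0$ is large. So for $z$ near $Z$, the Lorentzian distance from $(\tau_s,0)$ to $(\tau_0,\sigma_0)$ exceeds $z$ for some $\tau_s$. It is zero for $\tau_s\ge\tau_0$.

The plane $(\mathbb R^2,h)$ is conformal to the Minkowski plane, so it is globally hyperbolic. Its distance function is therefore continuous, and positive distances are attained by time-like geodesics [ON, Chapter 14]. Hence some geodesic from $\sigma=0$ to $(\tau_0,\sigma_0)$ has length exactly $z$, and $\#\Sigma\ge1$.

Finally, by Lemma 10 and the symmetry $z\mapsto-z$, all sufficiently late events of the observer in the theorem are of the kind just considered, with $Z=|z_\infty|$. ∎

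## 5. Morse Theory

The theorem of Uhlenbeck and McKenzie, as formulated in [P3, §3.1], concerns a globally hyperbolic space-time with contractible Cauchy surface. It concludes that the number of images is odd or infinite under three hypotheses:

- (i) there are no particle horizons, which is ensured by the metric growth condition;
- (ii) the source is inextendible and does not meet the caustic of the observer's past light cone;
- (iii) the source does not escape to spatial infinity in the past.

Our examples satisfy (ii), since all images are regular. They satisfy (iii), since $S$ stays at the origin. They violate (i). By (2.2) and Lemma 2, every causal curve has $|dz|\le C\,d\tau/\cosh\tau$. So no signal travels farther than $C\pi$ in $z$, although $S$ has been shining for an infinite proper time.

It was already understood that a horizon can hide an image, and that is the reason for (i). One might have hoped to replace (i) by the field equations and the absence of singularities. Theorem 1 shows that this cannot be done. Even in vacuum, those assumptions together with (ii) and (iii) allow every finite number of images.

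## 6. Discussion

The observer of Theorem 2 with $Z_0<|z_\infty|<Z_1$ sees images which pair off, in the limit, on opposite sides of the axis. The unpaired one would be the central image. Light running along the axis covers only the distance $Z_0$ in all of time, while light that passes far from the axis can cover almost $Z_1$. The central image is therefore absent altogether, however sensitive the telescope.

The inequality $Z_0<Z_1$ is a time delay caused by a gravitational wave. It is in the spirit of the theorems of Gao and Wald [G–W], though we have not used them. In this family of space-times the delay is exactly the deficit in the Lebedev–Milin inequality.

The examples have limits. They are cylindrical rather than asymptotically flat, and the source lies on the axis. They do not conflict with the odd number theorem for isolated lenses in [P1], and they are not offered as models of observed galaxies. Theorem 2 also does not say which even number is seen. What the examples do establish is Gottlieb's contention in a strong form. Trivial topology, global hyperbolicity, geodesic completeness, free fall and Einstein's vacuum equations, taken all together, do not force an odd number of images.

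## References

[A–F–H–S] O. Aharony, M. Fabinger, G. T. Horowitz and E. Silverstein, *Clean time-dependent string backgrounds from bubble baths*, JHEP 07 (2002), 007; hep-th/0204158.

[B] W. L. Burke, *Multiple gravitational imaging by distributed masses*, Astrophys. J. 244 (1981), L1.

[D–R] C. C. Dyer and R. C. Roeder, *Possible multiple imaging by spherical galaxies*, Astrophys. J. 238 (1980), L67.

[E–R] A. Einstein and N. Rosen, *On gravitational waves*, J. Franklin Inst. 223 (1937), 43–54.

[G] D. H. Gottlieb, *A gravitational lens need not produce an odd number of images*, J. Math. Phys. 35 (1994), 5507; gr-qc/9402038.

[G–L] F. Giannoni and M. Lombardi, *Gravitational lenses: odd or even images?*, Class. Quantum Grav. 16 (1999), 1689.

[G–M–P] F. Giannoni, A. Masiello and P. Piccione, *A Morse theory for light rays on stably causal Lorentzian manifolds*, Ann. Inst. H. Poincaré Phys. Théor. 69 (1998), 359–412.

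[G–W] S. Gao and R. M. Wald, *Theorems on gravitational time delay and related issues*, Class. Quantum Grav. 17 (2000), 4999.

[H] A. I. Harte, *Strong lensing, plane gravitational waves and transient flashes*, Class. Quantum Grav. 30 (2013), 075011; arXiv:1210.1449.

[Mc] R. H. McKenzie, *A gravitational lens produces an odd number of images*, J. Math. Phys. 26 (1985), 1592.

[ON] B. O'Neill, *Semi-Riemannian Geometry with Applications to Relativity*, Academic Press, 1983.

[O–P–S] B. Osgood, R. Phillips and P. Sarnak, *Extremals of determinants of Laplacians*, J. Funct. Anal. 80 (1988), 148–211.

[Pe] R. Penrose, *A remarkable property of plane waves in general relativity*, Rev. Mod. Phys. 37 (1965), 215.

[P1] V. Perlick, *Global properties of gravitational lens maps in a Lorentzian manifold setting*, Commun. Math. Phys. 220 (2001), 403; gr-qc/0009105.

[P2] V. Perlick, *Gravitational lensing from a spacetime perspective*, Living Rev. Relativity 7 (2004), 9; arXiv:1010.3416.

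[P3] V. Perlick, *Theoretical gravitational lensing – beyond the weak-field small-angle approximation*, arXiv:0708.0178.

[U] K. Uhlenbeck, *A Morse theory for geodesics on a Lorentz manifold*, Topology 14 (1975), 69–90.

[Wa] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.

[W] E. Witten, *Instability of the Kaluza–Klein vacuum*, Nucl. Phys. B 195 (1982), 481.
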